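# Multiparty equality by depth-first search and the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esperet and Raymond proved that the vertices of a 2-connected graph $G$ can test equality of their $k$-bit inputs by broadcasting $(k/2+o(k))\,\mathsf{tvc}(G)$ bits, where $\mathsf{tvc}(G)$ is the total vertex cover number. We give a short proof from first principles, using only a depth-first search tree and the equality case of the triangle inequality. In an independent final section we go further and show that the linear programming lower bound for this problem is asymptotically tight on every connected graph.

## 1. Introduction

Let $G=(V,E)$ be a fixed connected graph on $n\ge2$ vertices. Each vertex holds a $k$-bit input. In the *local broadcast model*, a message sent by a vertex reaches all its neighbours, and its length is counted once.

A protocol *solves equality* if all vertices accept when the inputs are all equal, and some vertex rejects otherwise. Protocols are deterministic and static: the speakers and the message lengths depend only on $G$ and $k$. Let $\mathsf{OPT}(G,k)$ be the least total number of bits broadcast by such a protocol, and let $\mathsf{OPT}(G)=\lim_{k\to\infty}\mathsf{OPT}(G,k)/k$. We write $[m]=\{1,\dots,m\}$, and logarithms are binary.

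A *total vertex cover* is a set $S\subseteq V$ that contains an end of every edge and a neighbour of every vertex. Its minimum size is $\mathsf{tvc}(G)$. The following is the main theorem of Esperet and Raymond [ER, Theorems 1.3 and 4.1].

**Theorem 1.** *Let $G$ be 2-connected and let $S$ be a total vertex cover of $G$. There is a one-round protocol for equality in which each vertex of $S$ broadcasts at most $k/2+o(k)$ bits and all other vertices are silent. In particular, $\mathsf{OPT}(G)\le\frac12\mathsf{tvc}(G)$.*

### The known proof

The only previous proof I know has four layers.

1. Alon's extension [Al] of Behrend's construction [Be] gives a dense set of integers with no nontrivial solution to $x_1+\dots+x_j=jx_{j+1}$ for any $j\le n$.
2. Whitney's theorem [Wh] gives an open ear decomposition of $G$.
3. Alon, Efremenko and Sudakov [AES, Lemma 3.3] number the vertices along the ears and use the dense set to build a large auxiliary graph. By induction over the ears, they show that it is a "faithful host" for $G$.
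4. Esperet and Raymond encode the inputs as copies of $G$ in this host and derive the protocol.

### What is new

The simplification is to label each vertex by its **depth in a depth-first search tree**. Labels may then repeat, which does no harm. In return, every non-tree edge spans a tree path along which the labels rise by exactly one at each step. The triangle inequality applies to each such path separately.

This removes the ear decomposition, the induction over ears, the solution-free set of integers and the host graph. Section 2 is the entire proof, and it uses none of the four results above.

Several ideas are inherited. Treating an input as a line and sending one point of it comes from [AES], following Ruzsa and Szemerédi [RS]. The role of the total vertex cover is from [ER]. Using vectors of equal length is Behrend's idea, and using rearrangements of fixed digits goes back to Salem and Spencer [SS]. The relation between depth-first search and cut vertices is classical [Ta]. In geometric language, the proof shows that the depths form a universally rigid placement of $G$ on a line. Alfakih [Alf] proved the existence of universally rigid placements by other means.

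Section 3 is not needed for Theorem 1. It determines $\mathsf{OPT}(G)$ for every connected graph, answering questions from [ER] and [AES].

## 2. Proof of Theorem 1

**The tree.** Fix a depth-first search tree of $G$ with root $r$, and let $h(v)$ be the depth of $v$. Every edge of $G$ joins a vertex to one of its descendants, because the search does not retreat from a vertex until all its neighbours have been reached. In particular, adjacent vertices have different depths.

**The protocol.** Let $d$ be the least integer with $(d!)^2\ge2^k$. Encode the inputs injectively as pairs $(x,y)$ of permutations of $[d]$. View permutations as vectors in $\mathbb R^d$; they all have the same Euclidean length $\rho$. If the vertex $v$ holds $(x,y)$, put
$$\ell_v(t)=x+ty,\qquad p_v=\ell_v(h(v)).$$

> Each $u\in S$ broadcasts $p_u$. A vertex $v$ accepts if and only if $p_u=\ell_v(h(u))$ for every neighbour $u\in S$.

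**Cost.** Each message lies in $[nd]^d$. We have $d^d\le e^d\,d!$, and $(d-1)!<2^{k/2}$ by minimality of $d$. The latter also gives $d=o(k)$. Hence the number of possible messages is at most
$$(nd)^d\le (en)^d\,d\,2^{k/2}=2^{k/2+o(k)}.$$

**Correctness.** If all inputs are equal, every vertex accepts. Conversely, suppose that every vertex accepts.

Every edge $ab$ has an end in $S$, say $a$. Then $p_a$ and $p_b$ are the values of $\ell_b$ at $h(a)$ and $h(b)$. Therefore
$$\|p_a-p_b\|=\rho\,|h(a)-h(b)|\qquad\text{for every edge }ab.\tag{1}$$
For a tree edge from a parent $u$ to a child $v$, call $p_v-p_u$ its *step*. By (1), every step has length $\rho$. We show that all steps are equal.

Let $v$ be a child of $u$ and let $w$ be a child of $v$. Since $G-v$ is connected, it has an edge $ab$ with $b$ in the subtree rooted at $w$ and $a$ outside that subtree. Then $a$ must be a proper ancestor of $v$, so the tree path from $a$ down to $b$ contains both $uv$ and $vw$. This path has $m=h(b)-h(a)$ steps, each of length $\rho$. Their sum is $p_b-p_a$, which has length $m\rho$ by (1). Equality thus holds in the triangle inequality, and these steps are all the same vector. In particular, $uv$ and $vw$ have the same step.

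The root has only one child, since $G-r$ is connected and no edge joins the subtrees of two different children. So every step equals the step $z$ of the unique tree edge at the root. Setting $\ell(t)=p_r+tz$, we obtain $p_v=\ell(h(v))$ for every $v$.

Finally, every vertex $v$ has a neighbour $u\in S$. The affine maps $\ell_v$ and $\ell$ both take the value $p_v$ at $h(v)$ and the value $p_u$ at $h(u)\ne h(v)$. Hence $\ell_v=\ell$ for every $v$, and all inputs are equal. ∎

**Remark (the lower-order term).** The calculation in [ER] gives messages of $k/2+O(\sqrt{k\log n}+\log n)$ bits. The proof above gives this too, since correctness uses only that all the vectors $y$ have the same length. Take
$$d=1+\left\lceil\sqrt{k/\log n}\right\rceil,\qquad q=2^{1+\lceil k/(2d-2)\rceil}.$$
Let $x$ range over $[q]^d$, and let $y$ range over the vectors of the most common length in $[q]^d$. There are at most $dq^2$ lengths, so there are at least $q^{2d-2}/d\ge2^k$ pairs $(x,y)$. A message lies in $[nq]^d$, so its length is at most
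$$\frac k2+\frac{k}{2d-2}+d(2+\log n)+1=\frac k2+O\left(\sqrt{k\log n}+\log n\right).$$

## 3. Beyond Theorem 1: the exact rate for every graph

For $\emptyset\ne U\subsetneq V$, let $B(U)$ be the set of ends of the edges between $U$ and $V\setminus U$. Define
$$\tau^*(G)=\min\Big\{\sum_{v\in V}\xi(v)\ :\ \xi\ge0,\ \sum_{v\in B(U)}\xi(v)\ge1\text{ for all }\emptyset\ne U\subsetneq V\Big\}.$$
Khan and Vaidya [KV] proved that $\tau^*(G)k\le\mathsf{OPT}(G,k)\le4\tau^*(G)k$. Esperet and Raymond [ER, Section 5.2] ask whether $\mathsf{OPT}(G)=\tau^*(G)$ always holds. It does.

**Theorem 2.** *For every connected graph $G$, we have $\mathsf{OPT}(G,k)=\tau^*(G)\,k+O_G(\sqrt k)$.*

To my knowledge this statement is new. Its proof owes a central idea to Vrana and Christandl [VC], who split a positive semidefinite quadratic form into local terms to prove the analogous min-cut theorem for entanglement distillation. We combine that idea with Behrend's pigeonhole argument to obtain a deterministic protocol.

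Vrana and Christandl obtain their form from the Lovász–Saks–Schrijver theorem on orthogonal representations. We construct ours directly from Menger's theorem, in the manner of the rubber-band method [LLW]. Related arguments appear in [CGT] and [STD].

Consider a finite set $C$ of *channels*. Each channel $c$ has an *audience* $A_c\subseteq V$ and a *speaker* in $A_c$, whose message is heard by the whole audience. The channel *crosses* $U$ if $A_c$ meets both $U$ and $V\setminus U$.

**Proposition 3.** *Let $\lambda$ be a positive integer, and suppose every nonempty proper subset of $V$ is crossed by at least $\lambda$ channels. Then equality has a one-round protocol that sends $k/\lambda+O(\sqrt k)$ bits on each channel. The implied constant depends only on the system of channels.*

**Proof.** Let $C_v=\{c:v\in A_c\}$, so that $|C_v|\ge\lambda$. Fix a vertex $r$ and a set $R\subseteq C_r$ of size $\lambda$. Let $L$ be the graph on $C$ in which two channels are adjacent when their audiences meet. Call a real symmetric $C\times C$ matrix *local* if its nonzero off-diagonal entries all correspond to edges of $L$. We write $M[I,J]$ for the submatrix with rows $I$ and columns $J$, and $\operatorname{adj}M$ for the adjugate.

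*Step 1. There is a positive definite local integer matrix $M$ such that $(\operatorname{adj}M)[C_v,R]$ has rank $\lambda$ for every $v$.*

Deleting fewer than $\lambda$ channels leaves $L$ connected. Otherwise, the union of the audiences in one component would be a nonempty proper subset of $V$ crossed only by deleted channels. So, for each $v$, Menger's theorem gives $\lambda$ vertex-disjoint paths in $L$ from $R$ to $C_v$, where one-vertex paths are allowed. Let $R_v\subseteq C_v$ be the set of their last vertices.

Let $P$ be the $C\times C$ adjacency matrix of the union of these paths. The matrix $3I-P$ is local. Since $P$ has row sums at most $2$,
$$(3I-P)^{-1}=\sum_{j\ge0}3^{-j-1}P^j.$$
An entry of this inverse is positive for two channels on the same path and zero for two channels on different paths. Its $[R_v,R]$ submatrix is therefore nonsingular. It follows that
$$f_v(M)=\det\big((\operatorname{adj}M)[R_v,R]\big)$$
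is a nonzero homogeneous polynomial on the space of local matrices.

The product $\prod_v f_v$ is then a nonzero polynomial. So it is nonzero at some rational local matrix close enough to $I$ to be positive definite. Clearing denominators gives $M$.

*Step 2. The encoding.*

By padding the inputs, we may assume that $k$ is large. Put
$$b=\lceil\sqrt k\rceil,\qquad q=2^b,\qquad d=\lceil k/(\lambda b)\rceil+3n.$$
A *codeword* is a matrix $Z=(\operatorname{adj}M)[C,R]\,X$ with $X\in[q]^{R\times d}$. It has one row $Z_c\in\mathbb Z^d$ for each channel $c$. Codewords have two properties:

- **(a)** The rows of $MZ$ outside $R$ are zero, because $M\operatorname{adj}M=(\det M)I$.
- **(b)** For each $v$, the rows of $Z$ in $C_v$ determine $X$, and hence $Z$, by Step 1.

Define the *energy* of any real $C\times d$ matrix $Z$ by
$$Q(Z)=\operatorname{tr}(Z^{\mathsf T}MZ)=\sum_{c,c'}M_{cc'}\langle Z_c,Z_{c'}\rangle.$$
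Assign each term with $M_{cc'}\ne0$ to a vertex of $A_c\cap A_{c'}$. This writes $Q=\sum_vQ_v$, where $Q_v$ depends only on the rows in $C_v$.

The entries of codewords are integers of absolute value $O(q)$. So each $Q_v$ takes at most $Kdq^2$ values on codewords, for a constant $K$, and $Kd\le q$ for large $k$. By pigeonhole, there is a set $\mathcal Z$ of at least $q^{\lambda d-3n}\ge2^k$ codewords on which every $Q_v$ is constant. Encode the inputs injectively in $\mathcal Z$, and let $Z^v$ be the codeword held by $v$.

*Step 3. The protocol.*

The speaker of channel $c$ sends row $c$ of its own codeword. This takes $d(b+O(1))=k/\lambda+O(\sqrt k)$ bits. Let $W$ be the matrix formed by the rows sent. Vertex $v$ accepts if and only if $W$ agrees with $Z^v$ on the rows in $C_v$.

Equal inputs are accepted. Conversely, if every vertex accepts, then
$$Q(W)=\sum_vQ_v(W)=\sum_vQ_v(Z^v)=\sum_vQ_v(Z^r)=Q(Z^r).$$
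The matrix $D=W-Z^r$ vanishes on the rows in $R$, because $r$ accepts. By (a), $MZ^r$ vanishes on all other rows. Hence $\operatorname{tr}(D^{\mathsf T}MZ^r)=0$, and so $Q(W)=Q(Z^r)+Q(D)$.

Thus $Q(D)=0$, and positive definiteness gives $W=Z^r$. Each $Z^v$ now agrees with $Z^r$ on $C_v$, so $Z^v=Z^r$ by (b). ∎

**Proof of Theorem 2.** The linear program defining $\tau^*(G)$ has a rational optimum $\xi(v)=m_v/\lambda$, with integers $m_v\ge0$ and $\lambda\ge1$. For each $v$, create $m_v$ channels with speaker $v$, whose audience is $v$ together with its neighbours. These channels cross $U$ exactly when $v\in B(U)$, so Proposition 3 applies. The total cost is
$$\sum_v m_v\big(k/\lambda+O_G(\sqrt k)\big)=\tau^*(G)\,k+O_G(\sqrt k).$$
The matching lower bound is the one from [KV] stated above. ∎

**The point-to-point model.** In this model each message travels along a single edge. Let $fc(G)$ be the least total weight of a nonnegative edge weighting that gives every cut weight at least $1$. By duality, this is the fractional cut packing number. Alon, Efremenko and Sudakov proved that the per-bit cost of equality is at least $fc(G)$, and asked whether it always equals $fc(G)$ [AES, Theorem 2.3 and Section 4].

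Write an optimal weighting as $m_e/\lambda$, and for each edge $e$ create $m_e$ channels whose audience is the two ends of $e$. Proposition 3 then shows that the answer is yes. In particular, the per-bit cost for the Petersen graph, which they placed between $5$ and $5.5$, is $5$.
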